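\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Construction}[Lemma]{Construction}
\numberwithin{equation}{section}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}^1}

\title[Unitary frieze patterns from dissections]
{Unitary frieze patterns from dissections of polygons and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dissection, Frieze pattern, Marked surface, Polygon, Ptolemy relation, Tower, Unitary frieze}
\subjclass[2020]{05E99, 11R11, 13F60, 51M20}

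\begin{document}

\begin{abstract}
Holm and J{\o}rgensen have attached a frieze pattern to every dissection of a polygon. For dissections into triangles and quadrangles the entries lie in $\mathbb{Z}[\sqrt2]$. Banaian, Farrell, Tao, Wright and Zhang conjectured that such a frieze pattern is unitary, that is, has units on all diagonals of some triangulation, if and only if the dissection is a gluing of towers. As our main result we prove this conjecture. The tool is a version for units of the fact that two arcs with frieze value 1 never cross: if two arcs whose values are units cross, then their Galois conjugates do not. As applications we decide unitarity for all frieze patterns from dissections of polygons with entries in a quadratic field, and we count the unitary ones over $\mathbb{Z}[\sqrt2]$. In the final section we extend the main result from polygons to arbitrary oriented marked surfaces.
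\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Conway and Coxeter \cite{CC73}, each finite frieze pattern of positive integers comes from a triangulation of a polygon, and the diagonals of the triangulation are those on which the frieze pattern has the value 1. More generally, a frieze pattern over a ring is called \emph{unitary} if its values on some triangulation are units. In the language of cluster algebras this means that it sends a whole cluster to units, see Gunawan and Schiffler \cite{GS20}.

Holm and J{\o}rgensen \cite{HJ17} generalized the construction of Conway and Coxeter to arbitrary dissections. The entries of their frieze patterns are algebraic integers, so there are many more units than the number 1, and one has to ask which of these frieze patterns are unitary. Banaian, Farrell, Tao, Wright and Zhang \cite{BFTWZ23} studied this question for dissections into triangles and quadrangles, where the ring is $\mathbb{Z}[\sqrt2]$. They call a straight row of quadrangles with a triangle at one end a \emph{tower}, and they show that every gluing of towers has a unitary frieze pattern. The converse is \cite[Conjecture 1]{BFTWZ23}. They verify it for dissections without triangles, for dissections in which triangles and quadrangles are separated in a suitable sense, and for dissections in which each vertex lies in at most three subpolygons. We are not aware of further cases in the literature. Our main result is the conjecture in full.
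\medskip

\noindent
{\bf Theorem \ref{thm:polygon}.}
{\em Let $\Dd$ be a dissection of a polygon into triangles and quadrangles. Then the frieze $f_{\Dd}$ is unitary if and only if $\Dd$ is a gluing of towers.}
\medskip

The difficulty is that a triangulation by units need not resemble the dissection, see Example \ref{ex:decagon}. We get around this with an idea which Cuntz, Holm and J{\o}rgensen \cite{CHJ26} use to recover a $p$-angulation from an infinite frieze pattern. They observe in \cite[Lemma 7.7\,(b)]{CHJ26} that two arcs with value 1 cannot cross, since the Ptolemy relation would then express 1 as a sum of positive terms which is too large. Two arcs whose values are units of $\mathbb{Z}[\sqrt2]$ can cross. However, the argument survives when one takes norms, and we show in Section \ref{sec:crossing} that such arcs cannot cross in both real embeddings at once. In Section \ref{sec:top} we deduce that a triangulation by units singles out one side of each quadrangle, its \emph{top}. Following the tops leads from each quadrangle along a straight row to a triangle, and no two such rows collide. These rows are the towers.

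Section \ref{sec:polygon} contains the main theorem and two consequences. We determine the unitary frieze patterns from dissections over all quadratic fields (Corollary \ref{cor:quadratic}), and we give an algebraic generating function for their number in the case of $\mathbb{Z}[\sqrt2]$ (Corollary \ref{cor:count}).

Dissections of annuli and of punctured discs give periodic infinite frieze patterns, as shown by Banaian and Chen \cite{BC21}. On such surfaces a row of quadrangles can close up without ever meeting a triangle. In Section \ref{sec:surfaces} we prove that the tops never run around a closed row. This gives the following extension of the conjecture.
\medskip

\noindent
{\bf Theorem \ref{thm:surface}.}
{\em Let $\Dd$ be a dissection of an oriented marked surface into triangles and quadrangles. Then the frieze $f_{\Dd}$ is unitary if and only if $\Dd$ is a gluing of towers.}

\section{Friezes, towers and tilings} \label{sec:friezes}

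We treat a frieze pattern as a function on pairs of vertices of a polygon. By \cite[Section 1]{HJ17} this is equivalent to Coxeter's definition by arrays of numbers \cite{Cox71}.

\begin{Definition}
A \emph{frieze} on a convex polygon is a symmetric real function $f$ on pairs of vertices which is positive on diagonals, equals 1 on edges, vanishes on pairs $(a,a)$, and satisfies the Ptolemy relation
$$f(a,c)f(b,d)=f(a,b)f(c,d)+f(a,d)f(b,c)$$
whenever the diagonals $\{a,c\}$ and $\{b,d\}$ cross. A frieze whose values are algebraic integers is \emph{unitary} if its values on the diagonals of some triangulation are units.
\end{Definition}

We refer to the subpolygons of a dissection $\Dd$ as its \emph{cells}. By \cite[Lemma 3.2 and Theorem B]{HJ17} there is a unique frieze $f_{\Dd}$ which on each cell with $p$ vertices is given by the Euclidean distances in a regular $p$-gon of side length 1. Its values are algebraic integers, and it determines $\Dd$. If all cells are triangles or quadrangles, then $f_{\Dd}$ is the unique frieze with value 1 on all sides of cells and value $\sqrt2$ on the diagonals of the quadrangles.

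\begin{Definition}[{cf.\ \cite[Section 3]{BFTWZ23}}] \label{def:tower}
A \emph{tower} is a sequence $C_0,C_1,\ldots,C_m$ of distinct cells, where $m\ge0$, with the following properties.
\begin{enumerate}
\item[(i)] $C_0$ is a triangle and $C_1,\ldots,C_m$ are quadrangles.
\item[(ii)] $C_{i-1}$ and $C_i$ share a side $e_i$ for $1\le i\le m$.
\item[(iii)] $e_i$ and $e_{i+1}$ are opposite sides of $C_i$ for $1\le i<m$.
\end{enumerate}
A dissection is a \emph{gluing of towers} if its set of cells can be partitioned into towers.
\end{Definition}

\begin{Example} \label{ex:decagon}
Dissect the decagon with vertices $0,\ldots,9$ along the diagonals $\{0,3\}$, $\{0,4\}$, $\{0,6\}$, $\{0,7\}$ and $\{4,6\}$. The cells are two quadrangles and four triangles. For $f=f_{\Dd}$ one computes
\begin{gather*}
f(2,4)=f(1,4)=f(6,8)=f(6,9)=1+\sqrt2,\\
f(1,5)=f(5,9)=f(1,9)=3+2\sqrt2 .
\end{gather*}
These seven diagonals form a triangulation by units which has no diagonal in common with $\Dd$. So the towers cannot be found by cutting along common diagonals.
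\end{Example}

From now on we write $K=\mathbb{Q}(\sqrt2)$ and $\Oo=\mathbb{Z}[\sqrt2]$. The Galois conjugation is $a\mapsto\bar a$, and $N(a)=a\bar a$ is the norm. We regard $\PP(\mathbb{R})=\mathbb{R}\cup\{\infty\}$ as the boundary of the hyperbolic plane, and a vector $(s,t)$ represents the point $s/t$. The geodesic between two distinct boundary points $a,b$ is called the \emph{chord} $\{a,b\}$. Two chords \emph{cross} if their four endpoints are distinct and interlace.

Hyperbolic models for frieze patterns are well established, see \cite{MOT15} and \cite[Section 5]{HJ17}. We need the following one, which allows infinitely many cells in view of Section \ref{sec:surfaces}.

\begin{Construction} \label{con:tiling}
Start with the chord $\{\infty,0\}$ and put the vectors $(1,0)$ and $(0,1)$ at its ends. Let $e$ be this chord or a side of a cell constructed earlier, and suppose that a half-plane bounded by $e$ contains no cell yet. Choose the signs of the vectors $u,v$ at the ends of $e$ such that $u+v$ represents a boundary point of this half-plane. Then we may add as a new cell the ideal triangle or the ideal quadrangle whose vertices carry the vectors
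\begin{equation} \label{eq:rule}
u,\ u+v,\ v\qquad\text{or}\qquad u,\ \sqrt2\,u+v,\ u+\sqrt2\,v,\ v .
\end{equation}
A \emph{tiling} is a non-empty set of cells obtained by finitely or countably many such steps. Its dual graph is a tree, and the union $\Omega$ of its cells is convex. Each vertex $a$ carries a vector $v_a\in\Oo^2$, defined up to sign, and we set
$$f(a,b)=|\det(v_a,v_b)|.$$
\end{Construction}

By \eqref{eq:rule}, the function $f$ equals 1 on all sides of cells and $\sqrt2$ on the diagonals of quadrangles. It satisfies the Ptolemy relations because of the Pl\"ucker identity. Every dissection $\Dd$ of a polygon into triangles and quadrangles is realized by a finite tiling, and then $f=f_{\Dd}$. For a fixed vertex $a$, the rule \eqref{eq:rule} computes the numbers $f(a,b)$ from cell to cell as in \cite[Algorithm 4.1]{CHJ26}.

\begin{Lemma} \label{lem:chart}
Let $e=\{w,w'\}$ be a side of a cell $C$. There is a unique element of $\mathrm{PGL}_2(\Oo)$ which maps $w$ to $\infty$ and $w'$ to $0$, and which maps the vertex set of $C$ to
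$$\{\infty,-1,0\}\qquad\text{or}\qquad\{\infty,-\sqrt2,-1/\sqrt2,0\}.$$
If there is a second cell with side $e$, then its vertex set is mapped to
$$\{0,1,\infty\}\qquad\text{or}\qquad\{0,1/\sqrt2,\sqrt2,\infty\}.$$
\end{Lemma}

\begin{proof}
The vectors $v_w$ and $v_{w'}$ form a basis of $\Oo^2$. In this basis a vertex $a\ne w$ has coordinate $\pm f(a,w')/f(a,w)$, where the sign records the half-plane containing $a$. Replacing $v_{w'}$ by $-v_{w'}$ if necessary gives the claim. Uniqueness holds because a M\"obius transformation is determined by three points.
\end{proof}

We call this transformation the \emph{chart} of $(C,e,w)$.

\begin{Definition} \label{def:triangulation}
A \emph{triangulation} $\Tt$ of a tiling is a decomposition of $\Omega$ into ideal triangles, with vertices among those of the tiling, such that every chord between two vertices of the tiling meets only finitely many of the triangles. The sides of these triangles are the \emph{chords of $\Tt$}. We call $\Tt$ a \emph{unit triangulation} if $f$ takes a unit of $\Oo$ on each of its chords.
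\end{Definition}

Note that each cell, and hence each compact subset of $\Omega$, meets only finitely many triangles of $\Tt$. For finite tilings the finiteness condition is automatic. Thus $f_{\Dd}$ is unitary if and only if the tiling realizing $\Dd$ has a unit triangulation.

\section{Crossing chords and their conjugates} \label{sec:crossing}

In this section we consider arbitrary chords with endpoints in $\PP(K)$, whether or not these are vertices of a tiling.

\begin{Definition}
Since $\Oo$ is a principal ideal domain, each $a\in\PP(K)$ is represented by a vector $v_a\in\Oo^2$ with coprime entries, which is unique up to a unit. For a chord $g=\{a,b\}$ we put
$$\delta(g)=|N(\det(v_a,v_b))|\in\mathbb{Z}_{>0}\qquad\text{and}\qquad \bar g=\{\bar a,\bar b\},$$
where $\bar\infty=\infty$.
\end{Definition}

For vertices of a tiling we have $\delta(\{a,b\})=|N(f(a,b))|$. So $\delta=1$ on the chords of a unit triangulation, and $\delta=2$ on the diagonals of a quadrangle. For $a\in K$ we have $\delta(\{\infty,a\})=1$ if and only if $a\in\Oo$.

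The next lemma is our replacement for \cite[Lemma 7.7\,(b)]{CHJ26}. The inequality in its proof is the classical lower bound for the norm of a sum of totally positive numbers.

\begin{Lemma} \label{lem:noncrossing}
Let $g$ and $h$ be crossing chords with $\delta(g)\delta(h)<4$. Then $\bar g$ and $\bar h$ do not cross.
\end{Lemma}

\begin{proof}
Write $g=\{a,c\}$, $h=\{b,d\}$ and $[ab]=\det(v_a,v_b)$. The Pl\"ucker identity reads
$$[ac][bd]=A+B,\qquad\text{where } A=[ab][cd]\text{ and } B=[ad][bc].$$
Here $A$ and $B$ are non-zero elements of $\Oo$, and $g$ crosses $h$ if and only if $A$ and $B$ have the same sign. Likewise, $\bar g$ crosses $\bar h$ if and only if $\bar A$ and $\bar B$ have the same sign. If both pairs cross, then
$$\delta(g)\delta(h)=(|A|+|B|)(|\bar A|+|\bar B|)\ge 4\sqrt{|N(A)|\,|N(B)|}\ge4,$$
contrary to the assumption.
\end{proof}

For the rest of this section and throughout the next one we fix a tiling and a unit triangulation $\Tt$ of it.

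\begin{Proposition} \label{prop:side}
Let $g$ be a chord with $\delta(g)\le3$ which is crossed by at least one chord of $\Tt$. Remove the two endpoints of $\bar g$ from $\PP(\mathbb{R})$. Then one of the two resulting open intervals contains $\bar a$ for every endpoint $a$ of every chord of $\Tt$ crossing $g$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:noncrossing}, the two endpoints of a single chord of $\Tt$ crossing $g$ have their conjugates in the same interval. Now take two such chords. The segment of $g$ between the two crossing points is compact, and it lies in $\Omega$ by convexity. Hence it is crossed by finitely many chords of $\Tt$. Any two consecutive ones are sides of a common triangle, so they share an endpoint and give the same interval.
\end{proof}

\begin{Definition}
We denote the open interval in Proposition \ref{prop:side} by $S(g)$.
\end{Definition}

\begin{Remark} \label{rem:invariance}
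An element $\phi\in\mathrm{PGL}_2(\Oo)$ preserves $\delta$ and the crossing of chords, and $\overline{\phi(a)}=\bar\phi(\bar a)$. If we apply $\phi$ to the tiling, to $\Tt$ and to $g$, then $S(g)$ is therefore replaced by $\bar\phi(S(g))$. This allows us to compute in any chart.
\end{Remark}

We also record an elementary way of finding triangles of $\Tt$.

\begin{Lemma} \label{lem:descend}
Suppose that $\infty$ is a vertex of the tiling and that the real interval $(\alpha,\beta)$ contains a vertex. Suppose also that $\Tt$ has a chord $\{x,y\}$ with real endpoints $x\le\alpha$ and $y\ge\beta$. Then $\Tt$ has a triangle with real vertices $a,c,b$ such that
$$a\le\alpha<c<\beta\le b.$$
\end{Lemma}

\begin{proof}
Let $p\in(\alpha,\beta)$ be a vertex. Every chord $\{a,b\}$ of $\Tt$ with real endpoints $a\le\alpha$ and $b\ge\beta$ crosses $\{\infty,p\}$, so there are only finitely many. Choose one with $b-a$ minimal. After crossing it, the chord from $\infty$ to $p$ enters a triangle of $\Tt$ with vertices $a<c<b$. Minimality excludes both $c\le\alpha$ and $c\ge\beta$.
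\end{proof}

\section{The top of a quadrangle} \label{sec:top}

Let $Q$ be a quadrangle of the tiling, with vertices $a,b,c,d$ in cyclic order. Its diagonals have $\delta=2$. They are therefore not chords of $\Tt$, and each of them is crossed by a chord of $\Tt$. So $S(\{a,c\})$ and $S(\{b,d\})$ are defined. In a chart the conjugates of the four vertices are $\infty,\sqrt2,1/\sqrt2,0$, which shows that the conjugates of the two diagonals cross. Hence $S(\{a,c\})$ contains exactly one of $\bar b,\bar d$, and $S(\{b,d\})$ contains exactly one of $\bar a,\bar c$.

\begin{Definition} \label{def:top}
The two vertices of $Q$ selected in this way are the ends of a side of $Q$, which we call its \emph{base}. The opposite side is the \emph{top} of $Q$.
\end{Definition}

By Remark \ref{rem:invariance} this does not depend on a chart. Let $e$ be the top of $Q$ and let $w$ be either end of $e$. In the chart of $(Q,e,w)$ the top is $\{\infty,0\}$, and the diagonals are
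$$d_1=\{\infty,-1/\sqrt2\}\qquad\text{and}\qquad d_2=\{-\sqrt2,0\}.$$
Definition \ref{def:top} says that $0\notin S(d_1)$ and $\infty\notin S(d_2)$, that is,
\begin{equation} \label{eq:sides}
S(d_1)=(1/\sqrt2,\infty)\qquad\text{and}\qquad S(d_2)=(0,\sqrt2).
\end{equation}
The following proposition is the central step of the paper.

\begin{Proposition} \label{prop:key}
In the chart of $(Q,e,w)$, the triangulation $\Tt$ has a triangle with vertices $\infty,x,y$ such that
$$x\le-\sqrt2,\qquad y\ge1,\qquad\text{and}\qquad \bar x,\bar y\in(1/\sqrt2,\,1+\sqrt2).$$
\end{Proposition}

\begin{proof}
The diagonal $d_1$ is not a chord of $\Tt$. So near $\infty$ it runs inside a triangle of $\Tt$ with vertices $\infty,x,y$, where $x<-1/\sqrt2<y$. We have $x,y\in\Oo$, because $\{\infty,x\}$ and $\{\infty,y\}$ have $\delta=1$.

A chord from $\infty$ to a point of $(-\sqrt2,0)$ crosses $d_2$. It cannot belong to $\Tt$, since $\bar\infty=\infty\notin S(d_2)$. Hence
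$$x\le-\sqrt2\qquad\text{and}\qquad y\ge0.$$
The chord $\{x,y\}$ crosses $d_1$, so \eqref{eq:sides} gives $\bar x,\bar y>1/\sqrt2$. In particular $y\neq0$.

For the upper bound we use the auxiliary chord
$$g=\{\infty,1-\sqrt2\},\qquad\text{with } \delta(g)=1\text{ and }\bar g=\{\infty,1+\sqrt2\}.$$
Lemma \ref{lem:descend} applies to the interval $(-\sqrt2,0)$, which contains the vertex $-1/\sqrt2$. It gives a triangle of $\Tt$ with vertices $a\le-\sqrt2<c<0\le b$. As $d_2$ is not a chord of $\Tt$, we have $a<-\sqrt2$ or $b>0$. In the first case $\{a,c\}$ crosses $d_2$, and in the second case $\{c,b\}$ does. By \eqref{eq:sides}, one of $\bar a,\bar b$ therefore lies in $(0,\sqrt2)$. The chord $\{a,b\}$ crosses $g$, and we conclude that
$$S(g)=(-\infty,1+\sqrt2).$$
Since $\{x,y\}$ also crosses $g$, we obtain $\bar x,\bar y<1+\sqrt2$.

It remains to show that $y\ge1$. Write $y=m+k\sqrt2$ with $m,k\in\mathbb{Z}$ and suppose that $0<y<1$. Then $2m=y+\bar y$ lies strictly between $0$ and $2+\sqrt2$, so $m=1$. But no number $1+k\sqrt2$ lies in $(0,1)$.
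\end{proof}

The vertex $y$ lies on the other side of $e$ from $Q$. So the top of a quadrangle is always a side of a second cell.

\begin{Definition}
The \emph{successor} of a quadrangle $Q$ is the cell on the other side of its top.
\end{Definition}

\begin{Lemma} \label{lem:quadrangle}
If the successor of $Q$ is a quadrangle $Q'$, then the top of $Q$ is the base of $Q'$.
\end{Lemma}

\begin{proof}
Let $e=\{w,w'\}$ be the top of $Q$. In the chart of $(Q,e,w)$ the vertices of $Q'$ are $0,1/\sqrt2,\sqrt2,\infty$, and $w'=0$. The chord $\{x,y\}$ from Proposition \ref{prop:key} crosses the diagonal $d=\{\infty,1/\sqrt2\}$ of $Q'$. Since $\bar d=\{\infty,-1/\sqrt2\}$ and $\bar y>0$, we get $S(d)=(-1/\sqrt2,\infty)$. This interval contains $\bar0=0$, so $w'$ lies on the base of $Q'$. Interchanging $w$ and $w'$ shows that $w$ lies on the base of $Q'$ as well.
\end{proof}

\begin{Lemma} \label{lem:triangle}
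A triangle of the tiling is the successor of at most one quadrangle.
\end{Lemma}

\begin{proof}
Suppose that two sides $e_1,e_2$ of a triangle $C$ are the tops of quadrangles $Q_1,Q_2$. Let $w$ be the common vertex of $e_1$ and $e_2$. We work in the chart of $(Q_1,e_1,w)$, where $e_1=\{\infty,0\}$ and $e_2=\{\infty,1\}$. By the uniqueness in Lemma \ref{lem:chart}, applied to $C$, the chart of $(Q_2,e_2,w)$ is obtained from this one by the map $t\mapsto1-t$.

Applying Proposition \ref{prop:key} to $Q_1$ and to $Q_2$, we find triangles of $\Tt$ with vertices
$$\infty,\ x_1,\ y_1\qquad\text{and}\qquad \infty,\ 1-y_2,\ 1-x_2,$$
where $x_i\le-\sqrt2$, $y_i\ge1$ and $\bar x_i,\bar y_i>1/\sqrt2$. Both intervals $[x_1,y_1]$ and $[1-y_2,1-x_2]$ contain $[0,1]$. So the two triangles overlap near $\infty$ and must be equal. This gives $y_1+x_2=1$, and hence the contradiction
$$1=\bar y_1+\bar x_2>\sqrt2. \qedhere$$
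\end{proof}

\begin{Corollary} \label{cor:injective}
Distinct quadrangles have distinct successors.
\end{Corollary}

\begin{proof}
A quadrangle has only one base, so this follows from Lemmas \ref{lem:quadrangle} and \ref{lem:triangle}.
\end{proof}

\section{Unitary friezes on polygons} \label{sec:polygon}

We can now prove \cite[Conjecture 1]{BFTWZ23}. The implication from towers to unitarity is \cite[Theorem 1]{BFTWZ23}. We repeat its short proof because we need it again in Section \ref{sec:surfaces}.

\begin{Theorem} \label{thm:polygon}
Let $\Dd$ be a dissection of a polygon into triangles and quadrangles. Then the frieze $f_{\Dd}$ is unitary if and only if $\Dd$ is a gluing of towers.
\end{Theorem}

\begin{proof}
Suppose that $\Dd$ is a gluing of towers. Consider one of them, say $C_0,\ldots,C_m$ with $m\ge1$, and let $z$ be the vertex of $C_0$ opposite to $e_1$. The function $f(z,-)$ equals 1 at both ends of $e_1$. If it equals $t$ at both ends of $e_i$, then by \eqref{eq:rule} it equals $(1+\sqrt2)\,t$ at the other two vertices of $C_i$. So the chords from $z$ triangulate the tower, and their values are powers of the unit $1+\sqrt2$. Together with the sides of all towers they form a unit triangulation.

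Conversely, let $\Tt$ be a unit triangulation of the finite tiling realizing $\Dd$. Start at any quadrangle and pass repeatedly to the successor. By Lemma \ref{lem:quadrangle}, each further quadrangle is entered through its base and left through the opposite side. We thus follow a path without backtracking in the finite dual tree, and this path must end in a triangle.

For a triangle $C_0$, consider $C_0$ together with all quadrangles whose path ends in $C_0$. By Corollary \ref{cor:injective} these cells form a single sequence $C_0,C_1,\ldots,C_m$ in which $C_{i-1}$ is the successor of $C_i$. For $1\le i<m$ the cell $C_i$ shares its top with $C_{i-1}$ and its base with $C_{i+1}$. Hence the sequence is a tower. Every cell belongs to exactly one of these towers.
\end{proof}

\begin{Example}
Glue a quadrangle to each side of a quadrangle $Q$. Each of the four new quadrangles has two sides adjacent to the glued one. Attach a triangle to each of these eight sides. The frieze of the resulting dissection of a 20-gon is not unitary, because both straight rows through $Q$ end at the boundary without reaching a triangle.
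\end{Example}

Our first application settles the question of unitarity for all quadratic fields.

\begin{Corollary} \label{cor:quadratic}
Let $\Dd$ be any dissection of a polygon, other than a triangulation, such that the values of $f_{\Dd}$ lie in a quadratic field. Then there is $p\in\{4,5,6\}$ such that all cells are triangles or $p$-gons, and the following holds.
\begin{enumerate}
\item[(a)] If $p=4$, then $f_{\Dd}$ is unitary if and only if $\Dd$ is a gluing of towers.
\item[(b)] If $p=5$, then $f_{\Dd}$ is unitary.
\item[(c)] If $p=6$, then $f_{\Dd}$ is not unitary.
\end{enumerate}
\end{Corollary}

\begin{proof}
A cell with $p$ vertices contributes the value $2\cos(\pi/p)$, which has degree $\varphi(2p)/2$ over $\mathbb{Q}$. The degree is 2 exactly for $p=4,5,6$, and the corresponding fields $\mathbb{Q}(\sqrt2)$, $\mathbb{Q}(\sqrt5)$, $\mathbb{Q}(\sqrt3)$ are distinct. This proves the first claim, and (a) is Theorem \ref{thm:polygon}.

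For (b), all diagonals of a pentagon have as their value the unit $(1+\sqrt5)/2$. So any triangulation refining $\Dd$ will do.

For (c), every unit of $\mathbb{Z}[\sqrt3]$ has norm $1$, since $-1$ is not a square modulo 3. Suppose that $f_{\Dd}$ takes units on a triangulation. These units are positive, so their Galois conjugates are positive too. The conjugate of $f_{\Dd}$ satisfies the Ptolemy relations, and every diagonal is reached from the triangulation by flips. Hence the conjugate of $f_{\Dd}$ is positive on all diagonals. But it equals $-\sqrt3$ on a short diagonal of a hexagon.
\end{proof}

\begin{Remark}
We do not obtain a classification over fields of higher degree. In that case the proof of Lemma \ref{lem:noncrossing} only shows that two unit chords fail to cross in some real embedding, and this embedding may depend on the chords.
\end{Remark}

As a second application we count the unitary friezes in case (a), including those from triangulations.

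\begin{Corollary} \label{cor:count}
Let $u_n$ be the number of dissections $\Dd$ of a convex $n$-gon with labelled vertices into triangles and quadrangles for which $f_{\Dd}$ is unitary. Put $U=1+\sum_{n\ge3}u_nx^{n-2}$. Then $U=A+B$, where $A,B,C$ are the unique power series satisfying
\begin{align*}
A&=xU^2+x^2AU^2,\\
B&=1+2xCU+x^2\bigl(2ACU+B(U^2-B^2)\bigr),\\
C&=x^2(CU^2+B^3).
\end{align*}
In particular $U$ is algebraic, and $u_3,\ldots,u_8$ are $1,2,10,35,133,594$.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:polygon} we have to count gluings of towers. Consider dissections with a distinguished boundary edge $e$. We include the empty dissection, consisting of $e$ alone, and regard it as a gluing of towers. A \emph{foot} of a tower $C_0,\ldots,C_m$ is the side of $C_m$ opposite to $e_m$ if $m\ge1$, and is any side of $C_0$ if $m=0$. We distinguish three types.
\begin{enumerate}
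\item[(A)] There is a partition into towers in which $e$ is a foot.
\item[(B)] There is a partition into towers, but none in which $e$ is a foot.
\item[(C)] There is no partition into towers, but there is a partition into towers and one straight row of quadrangles starting at $e$.
\end{enumerate}
Let $A,B,C$ be the generating functions of these types. The empty dissection has type (B). Call a dissection \emph{good} if it has type (A) or (B).

Removing the cell at $e$ leaves two or three dissections with distinguished edges, which we call its children. If a tower passes from this cell into a child, and its triangle lies in the child, then the child has type (A). If the triangle lies outside the child, then the child is good or has type (C). When such a child is good, we can cut off the tower and use a partition of the child instead. The same applies to the row in (C). This leaves the following possibilities.

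Suppose that the cell at $e$ is a triangle. We get type (A) if both children are good. We get type (B) if one child has type (C) and the other is good.

Suppose that the cell at $e$ is a quadrangle, with one opposite and two lateral children. First let both lateral children be good. If the opposite child has type (A) or (C), then the whole dissection has the same type. If the opposite child has type (B), then we get type (B) when some lateral child has type (A), and type (C) otherwise. Now let a lateral child have type (C). Then the other lateral child must have type (A), the opposite child must be good, and the result has type (B).

In all remaining cases the dissection has none of the three types. A triangle has weight $x$ and a quadrangle has weight $x^2$, so the list translates into the stated equations. These determine the coefficients recursively. Their Jacobian at $x=0$ is invertible, so the solution is algebraic.
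\end{proof}

\section{Unitary friezes on surfaces} \label{sec:surfaces}

We finally replace the polygon by a surface.

\begin{Definition}
Let $\Sigma$ be a connected oriented surface obtained from finitely many triangles and quadrangles by identifying some pairs of sides. The images of the vertices are the \emph{marked points}; they may lie on the boundary or in the interior. We call the given decomposition $\Dd$ a \emph{dissection of the marked surface} $\Sigma$.
\end{Definition}

Remove the marked points and pass to the universal cover. The lifted dissection has a tree as its dual graph, so Construction \ref{con:tiling} realizes it as a tiling. Given a deck transformation $\gamma$, choose a matrix in $\mathrm{SL}_2(\Oo)$ which maps the vectors at one side of a cell to those at its image, up to sign. By \eqref{eq:rule} this matrix maps $\pm v_a$ to $\pm v_{\gamma a}$ for every vertex $a$. Thus the deck group acts through $\mathrm{PSL}_2(\Oo)$ and preserves $f$.

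It follows that $f$ descends to a function $f_{\Dd}$ on the arcs of $\Sigma$, which we call the \emph{frieze} of $\Dd$. Its values are lambda lengths in the sense of Penner \cite{P87}. For an annulus, the values of $f$ between vertices lying over one boundary component form a periodic infinite frieze pattern of the kind studied in \cite{BC21}.

We call $f_{\Dd}$ \emph{unitary} if it takes units on all arcs of some ideal triangulation of $\Sigma$. With its arcs realized as geodesics, such a triangulation lifts to a unit triangulation $\Tt$ of the tiling which is invariant under the deck group. A \emph{tower} in $\Sigma$ is the image of a tower of the tiling whose cells have distinct images.

The results of Sections \ref{sec:crossing} and \ref{sec:top} were proved for arbitrary tilings. The one new point is that a sequence of successors might be infinite.

\begin{Proposition} \label{prop:band}
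Let $\Tt$ be a unit triangulation of the tiling which is invariant under the deck group. Then the sequence of successors of every quadrangle reaches a triangle.
\end{Proposition}

\begin{proof}
Suppose that $Q_0,Q_1,Q_2,\ldots$ are quadrangles, each the successor of the previous one. There are finitely many orbits of cells. After discarding some initial terms we may therefore assume that $Q_m=\gamma Q_0$ for a deck transformation $\gamma$ and some $m\ge1$. By Remark \ref{rem:invariance}, $\gamma$ maps the top $e$ of $Q_0$ to the top of $Q_m$.

We work in the chart of $(Q_0,e,w)$ for an end $w$ of $e$. The matrix
$$M=\begin{pmatrix}\sqrt2&1\\1&\sqrt2\end{pmatrix}$$
maps $-\sqrt2,-1/\sqrt2,0,\infty$ to $\infty,0,1/\sqrt2,\sqrt2$. By Lemmas \ref{lem:chart} and \ref{lem:quadrangle} and induction, $Q_k=M^kQ_0$ and the top of $Q_k$ is $M^ke$. Both $\gamma$ and $M^m$ preserve the orientation, so $\gamma=\pm M^m$.

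The fixed points of $\gamma$ are $1$ and $-1$. The point $1$ is attracting for $\gamma$, and $-1$ is attracting for the conjugate transformation $\bar\gamma$. Moreover, $1$ is not a vertex of the tiling. Indeed, $\gamma$ would otherwise fix the vector $v_1$ up to sign, whereas it multiplies this vector by $\pm(1+\sqrt2)^m$.

Proposition \ref{prop:key} provides a chord $\{x,y\}$ of $\Tt$ with $x\le-\sqrt2$ and $y\ge1$. So Lemma \ref{lem:descend} applies to the interval $(-1,1)$, which contains the vertex $0$. It gives a triangle of $\Tt$ with vertices
$$a\le-1<c<1<b.$$
The chord $\{a,b\}$ crosses the diagonal $d_1=\{\infty,-1/\sqrt2\}$ of $Q_0$. By \eqref{eq:sides} we get
\begin{equation} \label{eq:lower}
\bar b>1/\sqrt2 .
\end{equation}

Now consider the auxiliary chords
$$g=\{1,\infty\}\qquad\text{and}\qquad h=\{1,-1-\sqrt2\},$$
for which $\delta(g)=1$ and $\delta(h)=2$. For every $k\ge0$ we have $-1<\gamma^kc<1<\gamma^kb<\infty$. Hence the chord $\{\gamma^kc,\gamma^kb\}$ of $\Tt$ crosses both $g$ and $h$. So $S(g)$ and $S(h)$ contain all the points $\bar\gamma^k(\bar b)$. These converge to $-1$, because $\bar b\ne1$. Therefore
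$$S(g)=(-\infty,1)\qquad\text{and}\qquad S(h)=\PP(\mathbb{R})\setminus[\sqrt2-1,\,1].$$
Taking $k=0$ we obtain $\bar b<\sqrt2-1$, which contradicts \eqref{eq:lower}.
\end{proof}

\begin{Theorem} \label{thm:surface}
Let $\Dd$ be a dissection of an oriented marked surface into triangles and quadrangles. Then the frieze $f_{\Dd}$ is unitary if and only if $\Dd$ is a gluing of towers.
\end{Theorem}

\begin{proof}
If $\Dd$ is a gluing of towers, we triangulate each tower as in the proof of Theorem \ref{thm:polygon}. This gives an ideal triangulation of $\Sigma$ on which $f_{\Dd}$ takes units.

Conversely, suppose that $f_{\Dd}$ is unitary, and lift a triangulation by units to the tiling. Tops and successors are then compatible with the deck group. So we obtain a successor map from the quadrangles of $\Dd$ to the cells of $\Dd$. If two quadrangles of $\Dd$ have the same successor, then they have lifts with the same successor, and they are equal by Corollary \ref{cor:injective}. By Proposition \ref{prop:band}, iterating the successor map leads from every quadrangle to a triangle. Hence the cells of $\Dd$ are partitioned into sequences $C_0,\ldots,C_m$ in which $C_0$ is a triangle and $C_{i-1}$ is the successor of $C_i$. By Lemma \ref{lem:quadrangle} each of these sequences lifts to a tower of the tiling.
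\end{proof}

\begin{Example}
Let an annulus be dissected into a closed straight row of quadrangles, and attach triangles to some of its boundary edges. By Theorem \ref{thm:surface}, the resulting frieze is unitary if and only if every quadrangle receives at least one triangle.
\end{Example}

\end{document}
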